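\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}[lemma]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\hfhat}{\widehat{HF}}

\title{Twist families and generalized solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gillespie found infinite families of generalized solid tori, obtained from one another by Dehn twists that leave the rank of the Heegaard Floer homology of their fillings unchanged. We characterise all such twists, for every fibered rational homology solid torus, by a Euclidean algorithm performed on the fiber. For any other curve the rank grows at least linearly under twisting. As applications, we describe the infinite Dehn filling families of hyperbolic L-space knots of bounded order in \(S^1\times S^2\), and prove a converse to Gillespie's theorem on twisted torus knots.
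\end{abstract}
\maketitle

\section{Introduction}

A rational homology sphere \(M\) is an \emph{L-space} if \(\dim\hfhat(M)\) takes its least possible value, \(|H_1(M)|\). One would like to recognise this property from the topology of \(M\) alone. The guiding prediction is due to Boyer, Gordon and Watson.

\begin{conj}[\cite{bgw}]\label{conj}
Among irreducible rational homology spheres, the L-spaces are exactly those whose fundamental group has no left order.
\end{conj}

Rasmussen and Rasmussen \cite{ras} studied the set \(\lL(Y)\subset Sl(Y)\) of L-space filling slopes of a rational homology solid torus \(Y\). The homological longitude \(l\) is never such a slope. Gillespie \cite{gil} proved that every other slope is one precisely when \(Y\) has genus \(0\) and \(\lL(Y)\neq\emptyset\). These manifolds are the \emph{generalized solid tori}. They include the exteriors of knots in \(S^1\times S^2\) with an L-space surgery, which are always closed spherical braids \cite{nv,bbl}. The number of strands is called the \emph{order} of the knot.

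Gillespie also discovered that generalized solid tori occur in infinite families. One may add any number of full twists to \(q\) adjacent strands of the \((p,q)\) torus knot in \(S^1\times S^2\), and the nontrivial surgeries remain L-spaces. Baldwin and Sivek \cite{bs} have recently shown that this accounts for all hyperbolic examples of order at most \(5\). Lyu and Nie \cite{ln} treat \((1,1)\)-knots.

We determine exactly when this phenomenon occurs, for any monodromy and any genus. Let \(Y\) be a rational homology solid torus which fibers with fiber \(F\) and monodromy \(\phi\). Let \(c\subset F\) be a simple closed curve which does not bound a disc, and let \(t_c\) be the Dehn twist about it. The \emph{twist family} of \((\phi,c)\) consists of the mapping tori \(Y_r\) of \(\phi\, t_c^{\,r}\), for \(r\in\Z\). Their boundaries are all identified with \(\partial Y\).

Consider the following procedure, which is made precise in Section \ref{sec:twist}. If \(c\) and \(\phi(c)\) are disjoint and not parallel, compress \(F\) along \(\phi(c)\) and compare \(c\) with its next image on the smaller surface. Repeat until the two curves either intersect essentially or are parallel. We call \((\phi,c)\) \emph{Euclidean} if they end up parallel and, after one last compression, the induced map permutes the components of the surface transitively. When \(F\) is planar, the procedure runs Euclid's algorithm on the numbers of strands on the two sides of \(c\).

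\begin{theorem}\label{thm:main}
Let \(Y_r\) be the twist family of \((\phi,c)\).
\begin{enumerate}
\item If \((\phi,c)\) is Euclidean, then for every slope \(\alpha\neq l\) both \(|H_1(Y_r(\alpha))|\) and \(\dim\hfhat(Y_r(\alpha))\) are independent of \(r\). In particular \(\lL(Y_r)=\lL(Y)\).
\item Otherwise, for all slopes \(\alpha\ne l\) with at most three exceptions, and for all \(r\),
\[\dim\hfhat(Y_r(\alpha))\ \geq\ |r|-\dim\hfhat(Y(\alpha)).\]
\end{enumerate}
\end{theorem}

For spherical braids this gives an all-or-finite alternative with an explicit bound.

\begin{cor}\label{cor:gst}
Let \(Y\) be the exterior of a knot of order \(n\) in \(S^1\times S^2\) with an L-space surgery. If \((\phi,c)\) is Euclidean, every \(Y_r\) is a generalized solid torus. If not, \(Y_r\) has no L-space filling when \(|r|>2n^2\).
\end{cor}

Restricting to curves on the fiber loses nothing, in the following sense.

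\begin{theorem}\label{thm:families}
Let \(Z\) be a hyperbolic manifold with two cusps, and let \(Y^1,Y^2,\dots\) be fillings of one cusp along distinct slopes. Suppose that the \(Y^k\) are fibered rational homology solid tori whose fibers have bounded Euler characteristic. Then all but finitely many \(Y^k\) belong to the twist family of a single pair \((\phi,c)\), and \(Z\) is the exterior of \(c\). If the \(Y^k\) are exteriors of knots in \(S^1\times S^2\) with L-space surgeries, this pair is Euclidean.
\end{theorem}

Finally we return to the twisted torus knots \(T(p,q;s,r)\subset S^1\times S^2\). The first sentence of the conclusion below is Gillespie's theorem, for which we get a short new proof. The second is its converse.

\begin{theorem}\label{thm:ttk}
Let \(\gcd(p,q)=1\) and \(2\le s\le p-2\). If \(s\equiv\pm q\pmod p\), the exterior of \(T(p,q;s,r)\) is a generalized solid torus for all \(r\). Otherwise \(T(p,q;s,r)\) has no L-space surgery when \(|r|>2p^2\).
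\end{theorem}

These results fall short of Conjecture \ref{conj}. They also classify families rather than individual generalized solid tori: we do not show that each order contains only finitely many families.

The proof of Theorem \ref{thm:main} turns on whether surgery on \(c\) with the fiber framing contains a non-separating sphere. Twisted Floer homology detects such spheres by work of Ni \cite{nisphere} and Alishahi and Lipshitz \cite{al}. Similar uses of exact triangles appear in \cite{hw,hl}. We decide the topological question by repeatedly reordering handles, as in Scharlemann and Thompson's thin position \cite{st}. The role of the disjointness of \(c\) and \(\phi(c)\) in such surgeries was observed by Gompf, Scharlemann and Thompson \cite{gst}. An induction following Euclid's algorithm is already present in Gillespie's construction of a planar surface for his examples.

\section{Twist families}\label{sec:twist}

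We begin with conventions. Manifolds are compact and oriented, and homeomorphisms preserve orientation. Floer homology is taken over \(\F=\Z/2\). A simple closed curve on a surface is \emph{essential} if it does not bound a disc, so boundary-parallel curves are allowed. It is \emph{separating} if it separates the component containing it. For a curve \(a\subset F\), we write \(F_a\) for the surface obtained by cutting along \(a\) and capping with two discs.

Let \(Z\) be the exterior of \(c\) in \(Y\). Let \(m\) be the meridian of \(c\) and \(f\) the framing given by the fiber. With suitable orientations, \(Y_r=Z(m+rf)\). Set
\[N=Z(f).\]

\begin{definition}
A \emph{state} \((F,a,b,h)\) consists of a surface \(F\) without sphere components, two essential curves \(a,b\subset F\), and a homeomorphism \(h:F_a\to F_b\). If \(a\) is non-separating, we require \(F\) to be connected with nonempty boundary.

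The \emph{manifold of the state} is obtained from \(F\times[0,1]\) by attaching \(2\)-handles along \(a\times\{1\}\) and \(b\times\{0\}\), and then gluing the top surface \(F_a\) to the bottom surface \(F_b\) by \(h\).
\end{definition}

Counting components of \(F_a\cong F_b\) shows that \(a\) and \(b\) are both separating or both non-separating. The surface \(F_a\) has no sphere components, since \(a\) neither bounds a disc nor is a non-separating curve on a closed torus. We may isotope \(a\) or \(b\), adjusting \(h\) by the isotopy, without changing the manifold.

Write \(Y=F\times[0,1]/(x,1)\sim(\phi(x),0)\). The fiber through \(c\), cut along \(c\), is capped off in \(N\) by two meridian discs. These discs divide the filling solid torus into two \(2\)-handles. So \(N\) is the manifold of the \emph{initial state} \((F,c,\phi(c),\phi)\).

Call a state \emph{terminal} if \(a\) and \(b\) are isotopic or cannot be isotoped apart. In any other state, make \(a\) and \(b\) disjoint. Then \(a\) is a curve on \(F_b\), and \(b\) is a curve on \(F_a\), and \(h\) induces a homeomorphism
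\[h':(F_b)_a=(F_a)_b\longrightarrow (F_b)_{h(b)}.\]
The \emph{move} replaces \((F,a,b,h)\) by \((F_b,a,h(b),h')\).

\begin{lemma}\label{lem:move}
The move produces a state with the same manifold. Every sequence of moves is finite.
\end{lemma}
\begin{proof}
Suppose that \(a\) bounds a disc in \(F_b\). If the disc contains neither cap, \(a\) is inessential in \(F\). If it contains one, \(a\) is parallel to \(b\). If it contains both, \(a\) is separating in \(F\) and \(b\) is not. All three are excluded, so \(a\) is essential in \(F_b\). In the same way \(b\) is essential in \(F_a\), and so \(h(b)\) is essential in \(F_b\). If \(a\) is non-separating in \(F_b\), then \(a\) and \(b\) are non-separating in \(F\), and \(F_b\) is connected with boundary. Thus we have a state.

Read from the bottom up, the manifold of \((F,a,b,h)\) is built from \(F_b\) by a \(1\)-handle with belt circle \(b\), followed by a \(2\)-handle along \(a\). As \(a\cap b=\emptyset\), these can be attached in the opposite order. The successive levels are then \(F_b\), \((F_b)_a\) and \(F_a\), and the last is glued to the first by \(h\). Cut along the middle level instead. The result is \(F_b\times[0,1]\) with a \(2\)-handle along \(a\) on top and a \(2\)-handle along \(h(b)\) underneath, and it is reglued by \(h'\). This is the manifold of the new state.

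Let \(\xi(F)\) be the largest number of disjoint, pairwise non-isotopic essential curves in \(F\). Such a system in \(F_b\) can be moved off the caps, and together with \(b\) it forms such a system in \(F\). Hence \(\xi(F_b)<\xi(F)\).
\end{proof}

\begin{lemma}\label{lem:terminal}
The manifold of a terminal state contains a non-separating sphere if and only if \(a\) is isotopic to \(b\) and, after arranging that \(a=b\), the map \(h\) permutes the components of \(F_a\) transitively.
\end{lemma}
\begin{proof}
We use two standard facts. A surface bundle over the circle whose fiber is not a sphere is irreducible, and a connected sum of irreducible manifolds contains no non-separating sphere.

Suppose that \(a=b\). The annulus \(a\times[0,1]\) and the cores of the two \(2\)-handles form a sphere. Cutting along it and filling in two balls gives the mapping torus of \(h:F_a\to F_a\). If \(h\) is transitive on components, this mapping torus is connected and the sphere is non-separating. If not, the manifold is a connected sum of two irreducible surface bundles.

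Now suppose that \(a\) and \(b\) cannot be isotoped apart. We must show that there is no non-separating sphere. Attach a one-holed torus to each component of \(\partial F\), and extend \(h\) over these tori in any way. The curves remain essential and still cannot be isotoped apart. The manifold is enlarged, and a non-separating sphere would stay non-separating. So we may take \(F\) to be closed, with \(F_a\) still free of spheres. The component \(\Sigma\) containing \(a\) and \(b\) then has genus at least two.

Cutting the manifold along \(F_a\) gives some products and one further piece \(V=C_a\cup_\Sigma C_b\). Here \(C_a\) and \(C_b\) are compression bodies with one \(2\)-handle each. An essential curve bounding a disc in \(C_a\) is either isotopic to \(a\), or bounds a one-holed torus in which \(a\) is non-separating (see \cite{bv}). The same holds for \(C_b\).

If \(V\) is irreducible with incompressible boundary, then the whole manifold is irreducible. Otherwise, the theorem of Casson and Gordon \cite{cg} says that the splitting of \(V\) is weakly reducible: there are disjoint essential curves \(\delta_a,\delta_b\subset\Sigma\) bounding discs in \(C_a\) and \(C_b\) respectively. They cannot be \(a\) and \(b\), so by symmetry assume that \(\delta_a\) bounds a one-holed torus \(T\supset a\).

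We claim that \(b\subset T\) after an isotopy. If \(\delta_b=b\), this holds because \(b\) misses \(\partial T\) and meets \(a\). Otherwise \(\delta_b\) bounds a one-holed torus \(T'\supset b\). Two one-holed tori with disjoint essential boundaries are isotopic or can be made disjoint, and the second option would separate \(a\) from \(b\). This proves the claim.

So \(\partial T\) bounds a disc on each side of \(\Sigma\). The resulting sphere splits \(V\) as the connected sum of a product with the manifold \(L\) having genus one diagram \((a,b)\). As \(a\) and \(b\) intersect essentially, \(L\) is a lens space or \(S^3\). The manifold of the state is therefore the connected sum of \(L\) and an irreducible surface bundle.
\end{proof}

\begin{definition}
The pair \((\phi,c)\) is \emph{Euclidean} if a sequence of moves leads from its initial state to a terminal state satisfying the conditions of Lemma \ref{lem:terminal}.
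\end{definition}

The two lemmas give the following result. In particular, the isotopies chosen along the way do not affect the outcome.

\begin{prop}\label{prop:sphere}
The pair \((\phi,c)\) is Euclidean if and only if \(N\) contains a non-separating sphere. \qed
\end{prop}

To pass to Floer homology we need some known results. Let \(X\) be a \(3\)-manifold with torus boundary, and let \(m,f\) be a basis of \(H_1(\partial X)\). Intersection with a parallel copy of \(m\) in the interior of \(X\) defines a class \(\omega\in H^2\) of each filling. In \(X(f)\) this is intersection with the core. For a module \(R\) over \(\F[t^{\pm1}]\), write \(\hfhat(\,\cdot\,;R)\) for Floer homology twisted by \(\omega\). It is the homology of \(C\otimes R\), where \(C\) is a finitely generated free complex over \(\F[t^{\pm1}]\). For a rational homology sphere it is \(\hfhat\otimes_\F R\).

\begin{theorem}[{\cite[Theorem 5.1]{al}; see also \cite{nisphere}}]\label{thm:al}
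The group \(\hfhat(X(f);\F(t))\) vanishes if and only if \(X(f)\) contains a sphere \(S\) with \(\omega(S)\ne0\).
\end{theorem}

\begin{theorem}\label{thm:triangles}
Each of the following triples forms an exact triangle, in one of the two cyclic orders.
\begin{enumerate}
\item \emph{(Ai--Peters \cite{ap})} For every \(r\), and with \(\Lambda\supset\F(t)\) the Novikov field,
\[\hfhat(X(m+rf);\Lambda),\qquad \hfhat(X(m+(r+1)f);\Lambda),\qquad \hfhat(X(f);\Lambda).\]
\item \emph{(Ozsv\'ath--Szab\'o \cite{os}; in this generality Hedden--Mark \cite{hm})} For \(r\ne0\),
\[\hfhat(X(m)),\qquad \hfhat(X(m+rf)),\qquad \hfhat\big(X(f);\F[t]/(t^{|r|}-1)\big).\]
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{gl}]\label{thm:gl}
Two reducible fillings of an irreducible manifold with torus boundary have slopes at distance at most one. In particular there are at most three such slopes.
\end{theorem}

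\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix \(\alpha\neq l\). Then \(Y(\alpha)\) is a rational homology sphere, so the exterior \(X\) of \(c\) in \(Y(\alpha)\) is a rational homology solid torus. Its fillings include \(X(m+rf)=Y_r(\alpha)\) and \(X(f)=N(\alpha)\).

Suppose that \((\phi,c)\) is Euclidean. By Proposition \ref{prop:sphere}, \(X(f)\) contains a non-separating sphere \(S\). Hence \(f\) is the homological longitude of \(X\). The order of the first homology of a filling depends only on the distance of its slope from the longitude, so \(|H_1(Y_r(\alpha))|\) is finite and independent of \(r\). Since \(H_2(X)=0\), the nonzero class \([S]\) has nonzero intersection with the core of \(X(f)\). Theorem \ref{thm:al} gives \(\hfhat(X(f);\Lambda)=0\). By Theorem \ref{thm:triangles}(1),
\[\hfhat(Y_r(\alpha))\otimes\Lambda\cong\hfhat(Y_{r+1}(\alpha))\otimes\Lambda,\]
which proves (1).

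Suppose that \((\phi,c)\) is not Euclidean. Then \(N\) has no non-separating sphere. So \(N=N'\#N''\), where \(N'\) is irreducible with torus boundary and \(N''\) is closed with no \(S^1\times S^2\) summand. By Theorem \ref{thm:gl}, \(N'(\alpha)\) is irreducible for all but at most three slopes \(\alpha\).

For such an \(\alpha\), the manifold \(X(f)=N'(\alpha)\#N''\) has no non-separating sphere, and so \(\hfhat(X(f);\F(t))\ne0\). As \(\F[t^{\pm1}]\) is a principal ideal domain, the twisted complex of \(X(f)\) has a direct summand \(\F[t^{\pm1}]\) with zero differential. Therefore
\[\dim_\F\hfhat\big(X(f);\F[t]/(t^{|r|}-1)\big)\ge|r|.\]
Theorem \ref{thm:triangles}(2) now gives \(\dim\hfhat(Y_r(\alpha))+\dim\hfhat(Y(\alpha))\geq|r|\).
\end{proof}

\section{Generalized solid tori}

We apply the main theorem to knots in \(S^1\times S^2\), using Gillespie's characterisation.

\begin{theorem}[{\cite{gil}}]\label{thm:gil}
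A rational homology solid torus \(Y\) has \(\lL(Y)=Sl(Y)-\{l\}\) if and only if it has genus \(0\) and at least one L-space filling.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:gst}]
Every \(Y_r\) is the exterior of a closed spherical \(n\)-braid, so it has genus \(0\). By Theorem \ref{thm:gil}, \(\lL(Y)=Sl(Y)-\{l\}\). In the Euclidean case we conclude by Theorem \ref{thm:main}(1).

Otherwise, choose a slope \(\alpha\) at distance one from \(l\) which is not an exception in Theorem \ref{thm:main}(2). Then \(|H_1(Y_r(\alpha))|=n^2\) for all \(r\), and \(\dim\hfhat(Y(\alpha))=n^2\). For \(|r|>2n^2\) we get \(\dim\hfhat(Y_r(\alpha))>n^2\), so \(\alpha\notin\lL(Y_r)\). Theorem \ref{thm:gil} then shows that \(\lL(Y_r)\) is empty.
\end{proof}

Theorem \ref{thm:families} rests on the following result of Ni.

\begin{theorem}[{\cite[Theorem 1.1]{niproduct}}]\label{thm:ni}
Let \(K\) be a knot in \(F\times I\), and suppose that a nontrivial surgery on \(K\) returns the pair \((F\times I,\partial F\times I)\). Then either \(K\) is isotopic into a level and the slope is \(1/r\) in the surface framing, or \(K\) has a minimal projection to \(F\) with one crossing and the slope is its blackboard framing.
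\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Write \(Y^k=Z(\beta_k)\), and let \(F_k\) be a fiber, with \(|\chi(F_k)|\le C\). Isotope \(F_k\) to meet the filling solid torus in the least possible number \(j_k\) of meridian discs. Since \(F_k\) is incompressible and non-separating and \(Y^k\) is irreducible, \(F_k\cap Z\) is an essential surface in \(Z\).

The boundary of an essential surface \(\Sigma\) has total length at most \(6|\chi(\Sigma)|\) on an embedded cusp \cite[Theorem 5.1]{agol}. Thus
\[j_k\operatorname{length}(\beta_k)\le 6(C+j_k).\]
If \(j_k>0\), then \(\beta_k\) has length at most \(6(C+1)\). After discarding finitely many \(k\), we may therefore assume that \(F_k\subset Z\) for all \(k\).

Renumber so that \(F=F_1\) has the least value of \(-\chi\). In each \(Y^k\) the surface \(F\) is connected and non-separating, so it represents a generator of \(H_2(Y^k,\partial Y^k)\cong\Z\). It is norm-minimising there, since \(-\chi(F)\le-\chi(F_k)\). Hence it is isotopic to the fiber \cite{thurston}.

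Cut along \(F\). The core \(c\) of the first filling becomes a knot in \(F\times I\) with infinitely many product surgeries. The blackboard framing of a diagram is determined by the knot and the writhe, so the second case of Theorem \ref{thm:ni} accounts for at most two slopes. Therefore \(c\) lies on \(F\), and every \(\beta_k\) has the form \(m+rf\). The curve is essential because \(Z\) is hyperbolic. The last assertion follows from Corollary \ref{cor:gst}.
\end{proof}

We next simplify the algorithm for planar fibers. Call a state \emph{planar} if \(F\) is a sphere with holes and \(h\) permutes the holes in a single cycle. The initial state of a spherical braid is planar. Both components of \(F_a\) contain a hole, so the transitivity condition in Lemma \ref{lem:terminal} is automatic.

Suppose that \(a\) and \(b\) are disjoint and not isotopic. They cut \(F\) into a side \(A\) of \(a\), a side \(B\) of \(b\), and a middle region containing at least one hole. Write \(\hat A\) and \(\hat B\) for the capped sides. The map \(h\) takes \(\hat A\) to a component of \(F_b\). The component other than \(\hat B\) has more holes than \(\hat A\), so \(h(\hat A)=\hat B\). In particular \(A\) is the side of \(a\) with strictly fewer holes.

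Write \(F_b=\hat B\sqcup G\). After the move, both curves lie in \(G\), and \(\hat B\) contributes only a product to the manifold. Absorbing this product into the gluing gives a planar state
\[(G,a,h(b),h'')\]
with the same manifold. Here \(h''\) is \(h'\circ h'\) on \(\hat A\), and is \(h'\) on the other component of \(G_a\). On holes, \(h''\) is the first return map of \(h\) to the complement of \(B\). We call this the \emph{planar move}.

Label the holes \(x\) or \(y\) according to the side of \(a\) on which they lie. Reading the labels along the orbit of \(h\) gives a cyclic word, the \emph{itinerary} of the state.

\begin{lemma}\label{lem:word}
Suppose that the manifold of a planar state contains a non-separating sphere. Then its itinerary is a word \(w(i,j)\) which depends only on the numbers \(i\) and \(j\) of letters \(x\) and \(y\). These words satisfy \(w(di,dj)=w(i,j)^d\).
\end{lemma}
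\begin{proof}
Set \(w(i,i)=(xy)^i\). For \(i<j\), obtain \(w(i,j)\) from \(w(i,j-i)\) by the substitution \(x\mapsto xy\). For \(i>j\), obtain it from \(w(i-j,j)\) by \(y\mapsto yx\). The identity \(w(di,dj)=w(i,j)^d\) follows from this recursion.

We identify the itinerary by induction on \(i+j\). By Lemma \ref{lem:terminal}, \(a\) and \(b\) can be made disjoint. If they are isotopic, \(h\) exchanges the two sides, and the itinerary is \((xy)^i\). Otherwise suppose that \(A\) is the side labelled \(x\), so that \(i<j\). Every \(x\) is followed by a \(y\) belonging to \(B\), and the planar move deletes exactly these letters. The new itinerary is \(w(i,j-i)\) by induction, so the old one is \(w(i,j)\). The other case is symmetric.
\end{proof}

For coprime \(i\) and \(j\), the words \(w(i,j)\) are the classical Christoffel words, read cyclically.

\section{Twisted Torus Knots}

Let \(F\) be a sphere with \(p\) holes, equally spaced along the equator and numbered \(1,\dots,p\). Let \(\rho_q\) be the rotation by \(q\) steps, where \(0<q<p\) and \(\gcd(p,q)=1\). Let \(c_j\) be the round circle enclosing the holes \(1,\dots,j\). The exterior of \(T(p,q;s,r)\) is the mapping torus of \(\rho_q t_{c_s}^{\,r}\). Our first lemma allows any number of further nested twists.

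\begin{lemma}\label{lem:rotation}
If \(\psi\) is any product of powers of the twists \(t_{c_j}\), then \((\rho_q\psi,c_q)\) is Euclidean.
\end{lemma}
\begin{proof}
We use induction on \(p\). If \(p=2\), then \(F\) is an annulus and the two curves are isotopic. Suppose that \(p>2\). Turning the sphere over and reversing the numbering preserves the system of curves \(c_j\) and replaces \(q\) by \(p-q\). So we may assume that \(2q<p\).

As \(\psi\) preserves \(c_q\), the curves \(a=c_q\) and \(b=\rho_q(c_q)\) are disjoint. The side \(A\) contains the holes \(1,\dots,q\), and \(B\) contains \(q+1,\dots,2q\). The planar move leaves a sphere with holes
\[1,\dots,q,\ 2q+1,\dots,p\]
along its equator. The first return map sends \(j\) to \(j+2q\) if \(j\le q\), and to \(j+q\) if \(j>2q\), modulo \(p\). In both cases this is a shift by \(q\) places in the new list.

When \(\psi\) is the identity, all the maps involved preserve the equators and the hemispheres. Such a map is determined up to isotopy by its action on the holes. So the new state is the initial state of \((\rho_q,c_q)\) on a sphere with \(p-q\) holes.

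In general, the curves \(c_j\) survive in the capped pieces as round circles about initial segments of the three lists
\[1,\dots,q;\qquad q+1,\dots,2q;\qquad 2q+1,\dots,p.\]
They miss \(b\) in \(F_a\), so \(\psi\) does not affect the curve \(h(b)\). Twists about curves of the first and third kinds are twists about the new curves \(c_j\). Those of the second kind enter the first return map on \(\hat A\) after conjugation by \(\rho_q\), which turns them into twists of the first kind.

The new state is therefore the initial state of a pair \((\rho_q\psi',c_q)\) of the same form, with \(p-q\) holes. It has the same manifold, so we conclude by induction and Proposition \ref{prop:sphere}.
\end{proof}

Theorem \ref{thm:main} now extends Gillespie's construction to all nested twists.

\begin{cor}
Let \(Y\) be the mapping torus of \(\rho_q\prod_j t_{c_j}^{\,r_j}\). For every \(\alpha\ne l\), the number \(\dim\hfhat(Y(\alpha))\) is independent of \(r_q\). In particular, if \(Y\) is a generalized solid torus for one value of \(r_q\), then it is one for all values. \qed
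\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:ttk}]
The torus knot, which is the case \(r=0\), has lens space surgeries \cite{bbl}. By Corollary \ref{cor:gst}, it is enough to show that \((\rho_q,c_s)\) is Euclidean exactly when \(s\equiv\pm q\pmod p\).

If \(s\equiv\pm q\), then one side of \(c_s\) contains \(q\) consecutive holes, and Lemma \ref{lem:rotation} applies after renumbering.

Conversely, suppose that \((\rho_q,c_s)\) is Euclidean, and let \(D=\{1,\dots,s\}\subset\Z/p\). By Lemma \ref{lem:word} the itinerary is \(w(s,p-s)\), which is a \(d\)-th power for \(d=\gcd(s,p)\). So \(D\) is invariant under translation by \(qp/d\). A proper nonempty interval in \(\Z/p\) is invariant under no nontrivial translation, and hence \(d=1\).

The pair \((\rho_s,c_s)\) is now Euclidean by Lemma \ref{lem:rotation}, and so it has the same itinerary. This means that there is a bijection \(\theta\) of \(\Z/p\) with \(\theta(z+s)=\theta(z)+q\) and \(\theta(D)=D\). Then \(\theta\) is affine with multiplier \(\delta=qs^{-1}\), and therefore
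\[|D\cap(D+\delta)|=|D\cap(D+1)|=s-1.\]
On the other hand, for \(2\le\delta\le p-2\) we have
\[|D\cap(D+\delta)|=\max(0,s-\delta)+\max(0,s+\delta-p)\le s-2,\]
because \(2\le s\le p-2\). So \(\delta\equiv\pm1\), that is, \(s\equiv\pm q\pmod p\).
\end{proof}

\end{document}
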